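\documentclass[reqno,oneside,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\renewcommand{\subset}{\subseteq}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Simplices without Rupert's property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A convex body is called Rupert if a congruent copy of it can pass
  through a straight tunnel made in the body. We construct an explicit
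  simplex which is not Rupert in every dimension $d\geq 2^{24}-1$.
  Thus, for all large $d$, the least number of vertices of a
  non-Rupert polytope in $\R^d$ is $d+1$; for centrally symmetric
  polytopes it is shown to be $2d$. The edge lengths of the simplex
  agree up to a factor $1+O(1/d)$, and this order is optimal. In
  dimensions three and four all simplices are Rupert. No computer
  assistance is used.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Let $K$ be a convex body in $\R^d$, and let $k\in\{1,\dots,d-1\}$. We
say that $K$ is \emph{$k$-Rupert} if there are an isometry $\phi$ of
$\R^d$ and a $k$-dimensional linear subspace $\Theta$ such that
\begin{equation}
  \label{eq:rupert}
  \phi(K)\subset \Int K+\Theta,
\end{equation}
where $\Int$ denotes the interior. The right-hand side is a cylinder
over the interior of the orthogonal projection of $K$ onto
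$\Theta^\perp$. Hence \eqref{eq:rupert} means that some
$(d-k)$-dimensional shadow of $K$ fits strictly inside another one. It
does not matter whether $\phi$ is required to preserve orientation,
since the cylinder has a hyperplane of symmetry. If $K$ is a compact
convex set of lower dimension, then interiors and isometries are
understood within its affine hull.

For $k=1$ we obtain the classical notion of a \emph{Rupert} body: a
copy of $K$ can be pushed through a straight tunnel in $K$. The
three-dimensional cube has been known to be Rupert since the
seventeenth century. The regular tetrahedron and octahedron were
treated in \cite{Scriba}, the remaining Platonic solids in \cite{JWY},
cubes of all dimensions in \cite{HSW}, and certain simplices and
cross-polytopes in $\R^d$ in \cite{TW}; see \cite{SY1} for further
examples and history. The conjecture that all convex polytopes in
$\R^3$ are Rupert, see \cite{CYZ,JWY}, was refuted by Steininger and
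Yurkevich \cite{SY2}. Their polytope has $90$ vertices, and the proof
is a computer verification over about $18$ million regions of the
parameter space.

This leaves the question of how simple a non-Rupert polytope can be.
In $\R^3$ the search for the simplest one was proposed by Zeng
\cite{Zeng}, who gives numerical evidence for a stellated tetrahedron.
In any dimension the extreme form of the question is whether a simplex
can fail to be Rupert. To the best of our knowledge, the literature
contains no such example.

We show that non-Rupert simplices exist in all sufficiently high
dimensions. One of them is described as follows. Label the vertices by
the words of length $12$ in an alphabet of four letters, and let the
squared distance between two distinct vertices be
\begin{equation}
  \label{eq:words}
  \begin{cases}
    4096, & \text{if the words differ in an even number of places},\\
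    4097, & \text{otherwise}.
  \end{cases}
\end{equation}
More generally, for every $d\geq2^{24}-1$ we construct a non-Rupert
$d$-simplex whose longest edge is at most $1+2^{13}/d$ times the
shortest one. If this ratio does not exceed $1+1/(7d)$, then a simplex
is always Rupert. The same construction gives a non-Rupert linear
image of the cross-polytope. So, for all large $d$, the least number
of vertices of a non-Rupert polytope equals $d+1$, and it equals $2d$
in the centrally symmetric case.

Our starting point is an idea of Kabluchko, Marynych and Molchanov
\cite{KMM}. They study the set of all affine maps from a given family
$\HH$ for which the image of $K$ contains a sample of points. Near the
identity, this set is described by linear inequalities in the space of
pairs formed by a vector and a matrix, and the family $\HH$ enters
only through its tangent cone. In \cite{KMM} this leads to limit
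theorems for generalised convex hulls of random samples. We take as
the sample the vertices of $K$, and as $\HH$ the family of maps which
are isometric on a hyperplane. The tangent cone of this family is not
convex, and we use the viewpoint of \cite{KMM} rather than its
theorems. Passages close to the identity were studied in $\R^3$ in
\cite{Scott,SY2}. As in \cite{SY2}, we separate a global part of the
problem from a local one and keep track of the distances from the
vertices to the origin. The last step of our proof is a variant of the
discrete uncertainty principle, see \cite{DS}.

In Section~\ref{sec:maps} we restate Rupert's property in terms of
affine maps and pass to the tangent space. In
Section~\ref{sec:positive} we use this to find passages through all
simplices of dimension at most four and through all acute simplices.
The main result is stated and proved in Section~\ref{sec:main}, and
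Section~\ref{sec:examples} illustrates it. Three elementary lemmas are
deferred to the Appendix.

\section{Passages and families of affine maps}
\label{sec:maps}

We write $\|\cdot\|$ for the Euclidean norm of a vector and for the
operator norm of a matrix, and $\|\cdot\|_1$ for the $\ell_1$-norm of
a vector. The following necessary condition is all that we shall need
in order to exclude a passage.

\begin{proposition}
  \label{prop:necessary}
  Let $K$ be $k$-Rupert, and let $v_1,\dots,v_n\in K$. Then there are
  points $y_1,\dots,y_n\in\Int K$ and a linear subspace
  $Z\subset\R^n$ of codimension at most $k+1$ such that
  \begin{equation}
    \label{eq:isometric}
    \Big\|\sum_i z_iy_i\Big\|=\Big\|\sum_i z_iv_i\Big\|,\quad z\in Z.
  \end{equation}
\end{proposition}
\begin{proof}
  By \eqref{eq:rupert}, there are $\theta_i\in\Theta$ such that
  $y_i:=\phi(v_i)+\theta_i\in\Int K$. Let $Z$ be defined by the
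  equations $\sum_i z_i=0$ and $\sum_i z_i\theta_i=0$. For $z\in Z$,
  the vector $\sum_i z_iy_i$ is the image of $\sum_i z_iv_i$ under the
  linear part of $\phi$.
\end{proof}

Let $\HH$ be the family of invertible affine maps of $\R^d$ whose
restriction to some hyperplane is an isometry. It is closed under
taking inverses. For simplices, Rupert's property is a containment
problem of the type considered in \cite{KMM}.

\begin{proposition}
  \label{prop:simplex-maps}
  A $d$-simplex $K$ in $\R^d$ is Rupert if and only if
  $K\subset\Int\psi(K)$ for some $\psi\in\HH$.
\end{proposition}
\begin{proof}
  Let \eqref{eq:rupert} hold with $\Theta=\R\theta$. Since the
  vertices are affinely independent, there is an affine function $s$
  such that $\phi+s\theta$ maps all of them into $\Int K$. This map is
  isometric on a hyperplane on which $s$ is constant. A small change
  of $s$ makes it invertible, and we take its inverse as $\psi$.
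  Conversely, if $\psi\in\HH$, then $\psi^{-1}$ agrees on a hyperplane
  with an isometry $\phi$ of $\R^d$. Then $\phi-\psi^{-1}$ takes
  values in a line $\Theta$, and $\psi^{-1}(K)\subset\Int K$ implies
  \eqref{eq:rupert}.
\end{proof}

Now let $K$ be a polytope, and denote by $S(K,v)$ its supporting cone
at a vertex $v$, that is, the cone generated by $K-v$. An affine
vector field $X(z)=Cz+x$ is said to be \emph{inward} if
\begin{displaymath}
  X(v)\in\Int S(K,v)\quad\text{for all vertices $v$ of $K$}.
\end{displaymath}
Up to a change of sign, such pairs $(x,C)$ form the interior of the
cone $T_K$ from Proposition~5.1 in \cite{KMM}. The tangent directions
to $\HH$ at the identity are the pairs $(x,C)$ for which the quadratic
form of $C$ vanishes on a hyperplane, and so is a product of two
linear forms. We therefore call a vector $p\neq0$ \emph{admissible}
for $K$ if there are an inward field $X(z)=Cz+x$ and a vector $w$ such
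that
\begin{equation}
  \label{eq:admissible}
  \langle Cz,z\rangle=\langle p,z\rangle\langle w,z\rangle,
  \quad z\in\R^d.
\end{equation}
Nonzero multiples of an admissible vector are admissible.

\begin{proposition}
  \label{prop:admissible}
  A polytope of dimension $d\geq2$ which has an admissible vector is
  Rupert.
\end{proposition}
\begin{proof}
  By \eqref{eq:admissible}, the matrix $C_0:=C-pw^\top$ is
  skew-symmetric, so that $\phi_t(z):=\exp(tC_0)z+tx$ is an isometry.
  For each vertex $v$ and all sufficiently small $t>0$,
  \begin{displaymath}
    \phi_t(v)+t\langle w,v\rangle p=v+tX(v)+O(t^2)\in\Int K.
  \end{displaymath}
  By convexity, $\phi_t(K)\subset\Int K+\R p$.
\end{proof}

\section{Simplices with Rupert's property}
\label{sec:positive}

Let $K$ be a simplex with vertices $v_0,\dots,v_d$ and barycentric
coordinates $\lambda_0,\dots,\lambda_d$, and put
$g_j:=\nabla\lambda_j$. A vector $h$ belongs to $\Int S(K,v_i)$ if and
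only if $\langle g_j,h\rangle>0$ for all $j\neq i$. Every nonzero
vector is admissible for a segment, as is seen from the field
$X(z)=1/2-z$ on $[0,1]$. The next lemma raises the dimension by one.

\begin{lemma}
  \label{lemma:lift}
  Let $F$ be the facet of a simplex $K$ opposite to $v_0$. Assume that
  $p$ or $-p$ belongs to $\Int S(K,v_0)$, and that the orthogonal
  projection $p'$ of $p$ onto the linear space parallel to $F$ is
  admissible for $F$. Then $p$ is admissible for $K$.
\end{lemma}
\begin{proof}
  We may assume that $p\in\Int S(K,v_0)$ and that $F$ lies in
  $\nu^\perp$, where $\nu$ is the inner unit normal to $F$. Let $X'$
  and $w'$ be the field and the vector associated with $p'$. Writing
  $z=z'+s\nu$ with $z'\in\nu^\perp$, define
  \begin{displaymath}
    X(z):=X'(z')+s\langle p,\nu\rangle w'+\eps\nu+R\lambda_0(z)p.
  \end{displaymath}
  At a vertex $v_j$ of $F$ this field equals $X'(v_j)+\eps\nu$, which
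  lies in $\Int S(K,v_j)$ for small $\eps>0$. Once $\eps$ is fixed,
  $X(v_0)\in\Int S(K,v_0)$ for large $R$. The quadratic form of the
  linear part of $X$ is
  \begin{displaymath}
    \langle p',z'\rangle\langle w',z'\rangle
    +s\langle p,\nu\rangle\langle w',z'\rangle
    +R\langle g_0,z\rangle\langle p,z\rangle
    =\langle p,z\rangle\langle w'+Rg_0,z\rangle.\qedhere
  \end{displaymath}
\end{proof}

The three-dimensional case of the following result is closely related
to the known fact that a triangle can cover each of its shadows, see
\cite{DM}, and we do not claim novelty for that case.

\begin{proposition}
  \label{prop:low}
  All simplices of dimensions three and four are Rupert.
\end{proposition}
\begin{proof}
  If $p$ is not parallel to a side of a triangle, then $p$ or $-p$
  lies in the interior of the supporting cone at some vertex. By
  Lemma~\ref{lemma:lift}, all vectors outside a finite union of lines
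  are admissible for a triangle. Applying the lemma again, we see
  that, for a tetrahedron $F$ and its vertex $v$, all vectors of
  $\pm\Int S(F,v)$ outside a finite union of planes are admissible.
  This settles the case $d=3$.

  Let $d=4$. Number the vertices so that $g_0$ is the longest of the
  gradients, and let $F$ be the facet opposite to $v_0$. The foot of
  the altitude from $v_0$ is $b=v_0-g_0/\|g_0\|^2$, and its
  barycentric coordinates are
  \begin{equation}
    \label{eq:foot}
    \beta_j=-\langle g_j,g_0\rangle/\|g_0\|^2,\quad j\geq1.
  \end{equation}
  No $g_j$ with $j\geq1$ is parallel to $g_0$, so we may assume that
  $1>\beta_1\geq\beta_2\geq\beta_3\geq\beta_4$. For $f\in\Int F$, the
  vector $p=f-v_0$ lies in $\Int S(K,v_0)$ and has the projection
  $p'=f-b$. If $\beta_3>0$, then $-p'\in\Int S(F,v_4)$ for all $f$
  close to $v_4$. If $\beta_3\leq0$, then $p'\in\Int S(F,v_1)$ for all
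  $f$ close to $v_2$. In either case $f$ ranges over a nonempty open
  set, so we can choose it such that $p'$ is admissible for $F$. It
  remains to apply Lemma~\ref{lemma:lift} and
  Proposition~\ref{prop:admissible}.
\end{proof}

\begin{proposition}
  \label{prop:acute}
  A simplex of dimension $d\geq2$ is Rupert in each of the following
  cases:
  \begin{enumerate}[(i)]
  \item all its dihedral angles are acute;
  \item the ratio of its longest edge to its shortest edge is at most
    $1+1/(7d)$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  In both cases the foot $b$ of the altitude from $v_0$ lies in the
  interior of the opposite facet $F$. In case (i) we have
  $\langle g_i,g_j\rangle<0$ for $i\neq j$, and the claim follows from
  \eqref{eq:foot}; in case (ii) it is Lemma~\ref{lemma:foot}.
  Furthermore, $F$ inherits the assumption. This is clear for (ii).
  For (i), note that the gradients of the barycentric coordinates of
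  $F$ have the scalar products
  $\langle g_i,g_j\rangle-\langle g_i,g_0\rangle\langle
  g_j,g_0\rangle/\|g_0\|^2<0$, $i\neq j$.

  By induction, $F$ has an admissible vector $p'$. For small $\eps>0$,
  the vector $p=b+\eps p'-v_0$ lies in $\Int S(K,v_0)$ and has the
  projection $\eps p'$. Hence $p$ is admissible for $K$ by
  Lemma~\ref{lemma:lift}.
\end{proof}

\section{Convex sets without Rupert's property}
\label{sec:main}

In the passages found above, the vertices move at speeds of widely
different sizes, since a large factor $R$ is introduced at each step
of the induction. We shall see that such a hierarchy is unavoidable
for a nearly regular simplex. Consequently, the displacements of the
fastest vertices have to preserve, almost exactly, many scalar
products with the slow ones. For a suitable pattern of edge lengths
this cannot be achieved by displacements from the supporting cones.

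Let $A$ be a symmetric $n\times n$ matrix with entries $\pm1$ and with
ones on the diagonal. Assume that a number $\mu>0$ and an integer
$r\geq2$ satisfy
\begin{equation}
  \label{eq:assumptions}
  \mu\|A\|\leq\frac12,\qquad
  \mu\max_{i\neq j}|(A^2)_{ij}|\leq1,\qquad
  \mu n\geq512r^2.
\end{equation}
Since $\|A\|\geq\sqrt n$, it follows that
\begin{equation}
  \label{eq:sizes}
  \frac1\mu\geq2\sqrt n,\qquad \sqrt n\geq1024r^2\geq4096,\qquad
  \frac{9r}{\mu}<\frac n{100}.
\end{equation}
Fix $N\geq n$, and consider the $N\times N$ matrix
\begin{displaymath}
  G:=I_N+\mu\begin{pmatrix}A&0\\0&I_{N-n}\end{pmatrix},
\end{displaymath}
whose eigenvalues belong to $[1/2,3/2]$. Let $v_1,\dots,v_N$ be a
basis of $\R^N$ with the Gram matrix $G$, and put
\begin{displaymath}
  Q:=\conv\{\pm v_1,\dots,\pm v_N\}.
\end{displaymath}

\begin{theorem}
  \label{thm:main}
  Assume \eqref{eq:assumptions}. Let $K$ be a compact convex set such
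  that $\{v_1,\dots,v_n\}\subset K\subset Q$. Then $K$ is not
  $k$-Rupert for any $k\leq r-1$. In particular, $K$ is not Rupert.
\end{theorem}

\begin{corollary}
  \label{cor:main}
  For every $d\geq2^{24}-1$, there is a $d$-simplex which is not
  Rupert and whose longest edge is at most $1+2^{13}/d$ times the
  shortest one. For every $d\geq2^{24}$, there is a centrally
  symmetric $d$-polytope with $2d$ vertices which is not Rupert.
\end{corollary}
\begin{proof}
  Let $N\geq2^{24}$, and let $n=4^m$ be the largest power of four not
  exceeding $N$. Take as $A$ the $m$th Kronecker power of the
  $4\times4$ matrix with $1$ on the diagonal and $-1$ elsewhere. Then
  $A^2=nI_n$ and $\|A\|=\sqrt n\geq2^{12}$, so that
  \eqref{eq:assumptions} holds with $r=2$ and $\mu=2^{11}/n$.

  For the first claim, let $N=d+1$ and $K=\conv\{v_1,\dots,v_N\}$. The
  squared edge lengths belong to $\{2,2+2\mu,2+4\mu\}$, and
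  $\sqrt{1+2\mu}\leq1+\mu\leq1+2^{13}/d$, since $n>d/4$. For the
  second claim, let $N=d$ and $K=Q$.
\end{proof}

\begin{remark}
  Both numbers of vertices are the smallest possible, and the order
  $1/d$ is optimal by Proposition~\ref{prop:acute}(ii). The constants
  have not been optimised. We do not know the least dimension of a
  non-Rupert simplex; by Proposition~\ref{prop:low}, it lies between
  $5$ and $2^{24}-1$. In $\R^3$ our results give only the lower bound
  $5$ for the number of vertices of a non-Rupert polytope.
\end{remark}

The proof of Theorem~\ref{thm:main} is preceded by three lemmas. Each
$y\in Q$ can be uniquely written as $y=\sum_l a_lv_l$ with
$\|a\|_1\leq1$. Put
\begin{displaymath}
  q(y):=1-\max_l|a_l|,
\end{displaymath}
so that $q(y)=0$ if and only if $y$ is a vertex of $Q$. A
\emph{leading vertex} of $y$ is a point $sv_l$ with $s\in\{-1,1\}$ and
$sa_l=1-q(y)$.

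\begin{lemma}
  \label{lemma:depth}
  If $y\in Q$ has a leading vertex $sv_l$, then
  \begin{displaymath}
    \|y\|^2\leq1+\mu-q(y)\quad\text{and}\quad
    \|y-sv_l\|\leq\sqrt3\,q(y).
  \end{displaymath}
\end{lemma}
\begin{proof}
  All entries of $G-I_N$ are at most $\mu$ in absolute value. Hence
  \begin{displaymath}
    \|y\|^2\leq\|a\|^2+\mu\|a\|_1^2\leq\max_j|a_j|+\mu.
  \end{displaymath}
  The $l$th coordinate of $y-sv_l$ in our basis is $-sq(y)$, and the
  absolute values of the other coordinates sum up to at most $q(y)$.
  Thus, $\|y-sv_l\|^2\leq2\|G\|q(y)^2\leq3q(y)^2$.
\end{proof}

Let $J\subset\{1,\dots,n\}$. A family $(y_i)_{i\in J}$ of points from
$Q$ is called \emph{almost isometric} if \eqref{eq:isometric} holds on
a subspace $Z\subset\R^J$ of codimension at most $r$. In other words,
the quadratic form of the matrix
\begin{displaymath}
  E:=\big(\langle y_i,y_j\rangle-\langle v_i,v_j\rangle\big)_{i,j\in J}
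\end{displaymath}
vanishes on $Z$. For $S\subset J$ we regard $\R^S$ as a coordinate
subspace of $\R^J$. Replacing $Z$ by $Z\cap\R^S$ shows that
subfamilies of an almost isometric family are almost isometric. All
eigenvalues of $E$ are at least $-3/2$, and Lemma~\ref{lemma:depth}
yields
\begin{equation}
  \label{eq:diagonal}
  -E_{ii}\geq q(y_i),\quad i\in J.
\end{equation}

The next lemma is the global part of the proof. It allows us to assume
that $v_j$ is a leading vertex of $y_j$, and requires no information
on the symmetries of $A$.

\begin{lemma}
  \label{lemma:matching}
  Assume that there is an almost isometric family $(y_i)_{1\leq i\leq n}$
  which contains no vertex of $Q$. Then there are a set
  $J\subset\{1,\dots,n\}$ with $|J|\geq n-8r/\mu$ and an almost
  isometric family $(y'_j)_{j\in J}$, which contains no vertex of $Q$,
  such that $v_j$ is a leading vertex of $y'_j$ for all $j\in J$.
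\end{lemma}
\begin{proof}
  Let $s_iv_{\pi(i)}$ be a leading vertex of $y_i$. Put $q_i:=q(y_i)$
  and $\sigma:=\sum_iq_i$. By \eqref{eq:diagonal} and
  Lemma~\ref{lemma:inertia}(ii),
  \begin{equation}
    \label{eq:total}
    \sigma\leq-\Tr E\leq 3r/2.
  \end{equation}
  Call a pair of distinct indices $i,j$ bad if
  \begin{displaymath}
    D_{ij}:=s_is_jG_{\pi(i)\pi(j)}-G_{ij}\neq0.
  \end{displaymath}
  Here $G_{ij}=\pm\mu$, and the first term belongs to
  $\{0,\pm\mu,\pm(1+\mu)\}$. Hence $|D_{ij}|\geq\mu$ for a bad pair.
  On the other hand, all points of $Q$ have norm at most
  $\sqrt{1+\mu}\leq2/\sqrt3$, so that Lemma~\ref{lemma:depth} gives
  \begin{displaymath}
    |D_{ij}|\leq|E_{ij}|+2(q_i+q_j).
  \end{displaymath}
  Choose a maximal collection of pairwise disjoint bad pairs, and let
  $t$ be its cardinality. Summing over this collection and using
  Lemma~\ref{lemma:inertia}(iii) and \eqref{eq:total}, we obtain
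  \begin{displaymath}
    t\mu\leq\frac{3r+\Tr E}{2}+2\sigma
    \leq\frac{3r}2+\frac{3\sigma}{2}\leq4r.
  \end{displaymath}

  Let $J_0$ be the set of indices which are not covered by the chosen
  pairs. Then $|J_0|\geq n-8r/\mu\geq2$, and $J_0$ contains no bad
  pair. Thus $|G_{\pi(i)\pi(j)}|=\mu$ for distinct $i,j\in J_0$, which
  shows that $\pi$ is injective on $J_0$ and that
  $J:=\pi(J_0)\subset\{1,\dots,n\}$. Since the diagonal of $G$ is
  constant, the families $(s_iv_{\pi(i)})_{i\in J_0}$ and
  $(v_i)_{i\in J_0}$ have the same Gram matrix.

  Put $y'_{\pi(i)}:=s_iy_i$ for $i\in J_0$. This point lies in $Q$, is
  not a vertex of $Q$, and has the leading vertex $v_{\pi(i)}$. For
  $z\in Z\cap\R^{J_0}$, let $z'_{\pi(i)}:=s_iz_i$. Such vectors $z'$
  form a subspace of codimension at most $r$ in $\R^J$, and
  \begin{displaymath}
    \Big\|\sum_{j\in J}z'_jy'_j\Big\|=\Big\|\sum_{i\in J_0}z_iy_i\Big\|
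    =\Big\|\sum_{i\in J_0}z_iv_i\Big\|
    =\Big\|\sum_{j\in J}z'_jv_j\Big\|.\qedhere
  \end{displaymath}
\end{proof}

For the local part, consider an almost isometric family
$(y_j)_{j\in J}$ such that $v_j$ is a leading vertex of $y_j$. Write
$q_j:=q(y_j)$ and
\begin{equation}
  \label{eq:cone}
  u_j:=y_j-v_j=\sum_{l=1}^Nc_{jl}v_l,\qquad
  c_{jj}=-q_j,\qquad \sum_{l\neq j}|c_{jl}|\leq q_j.
\end{equation}
The last two relations say that $u_j\in S(Q,v_j)$. For $z\in\R^J$, put
$Uz:=\sum_jz_ju_j$ and $Vz:=\sum_jz_jv_j$. Note that
$\|Vz\|\leq\sqrt{3/2}\,\|z\|$ and $\|u_j\|\leq\sqrt3\,q_j$.

\begin{lemma}
  \label{lemma:decay}
  In this setting, for every nonempty $S\subset J$,
  \begin{displaymath}
    \sum_{j\in S}q_j\leq18r\max_{j\in S}q_j.
  \end{displaymath}
\end{lemma}
\begin{proof}
  Denote the sum by $\sigma$ and the maximum by $\bar q$. Let
  $z^{(1)},\dots,z^{(t)}\in\R^S$ be orthonormal eigenvectors
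  corresponding to all negative eigenvalues of the principal submatrix
  $E_S$ of $E$. By Lemma~\ref{lemma:inertia}(i), $t\leq r$. For a unit
  vector $z$,
  \begin{displaymath}
    -\langle Ez,z\rangle=\|Vz\|^2-\|Vz+Uz\|^2
    \leq2\|Vz\|\|Uz\|\leq\sqrt6\,\|Uz\|.
  \end{displaymath}
  By \eqref{eq:diagonal} and the Cauchy--Schwarz and Bessel
  inequalities,
  \begin{displaymath}
    \sigma\leq-\Tr E_S\leq\sqrt6\sum_{l=1}^t\|Uz^{(l)}\|
    \leq\Big(6r\sum_{j\in S}\|u_j\|^2\Big)^{1/2}
    \leq(18r\bar q\sigma)^{1/2}.\qedhere
  \end{displaymath}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Assume that $K$ is $k$-Rupert for some $k\leq r-1$.
  Proposition~\ref{prop:necessary} provides an almost isometric family
  of $n$ points from $\Int K$. None of them is a vertex of $Q$, since
  a vertex of $Q$ which belongs to $K$ is an extreme point of $K$. By
  Lemma~\ref{lemma:matching}, there is an almost isometric family
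  $(y_j)_{j\in J}$ with $|J|\geq n-8r/\mu$, which satisfies
  \eqref{eq:cone} with $q_j>0$ for all $j\in J$. Let $Z\subset\R^J$ be
  the corresponding subspace. We derive a contradiction in four steps.

  \smallskip\noindent
  {\sc Step 1.} We separate the fast vertices from the slow ones.
  Arrange $J$ in the order of nonincreasing $q_j$. Let $M$ consist of
  the first $8r$ indices, and let $T$ be obtained from $J$ by removing
  the first $\ell:=\lfloor r/\mu\rfloor$ indices. By \eqref{eq:sizes},
  \begin{equation}
    \label{eq:T}
    \ell-8r\geq\tfrac95\,r\sqrt n,\qquad
    \big|\{1,\dots,n\}\setminus T\big|\leq9r/\mu<n.
  \end{equation}
  Put $q_*:=\min_{i\in M}q_i>0$. Denote by $\sigma_l$ the sum of all
  $q_j$ starting from the $l$th one. Lemma~\ref{lemma:decay} yields
  $\sigma_l\leq18r(\sigma_l-\sigma_{l+1})$ and
  $\sigma_{8r+1}\leq18rq_*$. Therefore,
  \begin{equation}
    \label{eq:tail}
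    \sum_{j\in T}q_j=\sigma_{\ell+1}
    \leq\Big(1-\frac1{18r}\Big)^{\ell-8r}\sigma_{8r+1}
    \leq18rq_*e^{-\sqrt n/10}.
  \end{equation}

  \smallskip\noindent
  {\sc Step 2.} We choose a linear combination of the fast
  displacements. Given $\xi\in\R^M$, define $z\in\R^M$,
  $\zeta\in\R^N$ and $\tau\in\R^T$ by
  \begin{displaymath}
    z_i:=\xi_i/q_i,\qquad Uz=\sum_{l=1}^N\zeta_lv_l,\qquad
    \tau_j:=\langle Uz,v_j\rangle.
  \end{displaymath}
  These vectors depend linearly on $\xi$. Hence the conditions
  $z\in Z$ and $\tau\in Z$ define a subspace of codimension at most
  $2r$ in $\R^M$. Let $B$ be the matrix indexed by $M\times M$ with
  zero diagonal and with $B_{il}=c_{il}/q_i$ for $l\neq i$. By
  \eqref{eq:cone}, its rows have $\ell_1$-norms at most one, and the
  restriction of $\zeta$ to $M$ equals $B^\top\xi-\xi$. By
  Lemma~\ref{lemma:trace}, we can fix a unit vector $\xi$ such that
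  $z\in Z$, $\tau\in Z$, and
  \begin{equation}
    \label{eq:alpha}
    \alpha:=\Big(\sum_{i\in M}\zeta_i^2\Big)^{1/2}\geq\frac13.
  \end{equation}
  Furthermore, \eqref{eq:cone} implies
  \begin{equation}
    \label{eq:l1}
    \|\zeta\|_1\leq2\|\xi\|_1\leq2\sqrt{8r}.
  \end{equation}

  \smallskip\noindent
  {\sc Step 3.} We show that $\tau$ is small. Since $z,\tau\in Z$,
  polarisation gives
  \begin{displaymath}
    0=\langle Ez,\tau\rangle
    =\langle Uz,V\tau\rangle+\langle Vz+Uz,U\tau\rangle.
  \end{displaymath}
  The first term on the right equals $\|\tau\|^2$. As $z\in Z$, we
  have $\|Vz+Uz\|=\|Vz\|\leq\sqrt{3/2}/q_*$. Moreover,
  $\|U\tau\|\leq\sqrt3\,\|\tau\|\sum_{j\in T}q_j$. Together with
  \eqref{eq:tail}, this shows that
  \begin{equation}
    \label{eq:small}
    \|\tau\|\leq39re^{-\sqrt n/10}.
  \end{equation}

  \smallskip\noindent
  {\sc Step 4.} We bound $\|\tau\|$ from below. Let $\zeta'\in\R^n$
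  consist of the first $n$ coordinates of $\zeta$, and let
  $\zeta''\in\R^n$ be equal to $\zeta$ on $M$ and to zero elsewhere.
  Then $\|\zeta''\|_1\leq\sqrt{8r}\,\alpha$, and \eqref{eq:l1} yields
  \begin{displaymath}
    \kappa:=\|\zeta'\|_1\|\zeta''\|_1\leq16r\alpha.
  \end{displaymath}
  By the definition of $G$, we have $\tau_j=\zeta'_j+\mu(A\zeta')_j$
  for $j\in T$. Thus,
  \begin{displaymath}
    \sum_{j\in T}(A\zeta'')_j\tau_j
    =\mu\langle\zeta'',A^2\zeta'\rangle
    -\mu\sum_{j\leq n,\,j\notin T}(A\zeta'')_j(A\zeta')_j
    +\sum_{j\in T}(A\zeta'')_j\zeta'_j.
  \end{displaymath}
  The diagonal entries of $A^2$ are equal to $n$. By the second
  condition in \eqref{eq:assumptions}, the first term on the right is
  at least $\mu n\alpha^2-\kappa$. Since the entries of $A$ are
  $\pm1$, the second term is at most $9r\kappa$ in absolute value by
  \eqref{eq:T}, and the third one is at most $\kappa$ in absolute
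  value. The left-hand side does not exceed
  $\|A\|\alpha\|\tau\|\leq n\alpha\|\tau\|$. Dividing by $\alpha$ and
  using \eqref{eq:alpha}, $\mu n\geq512r^2$ and $r\geq2$, we arrive at
  \begin{displaymath}
    n\|\tau\|\geq\frac{\mu n}{3}-16r(9r+2)\geq170r^2-160r^2=10r^2.
  \end{displaymath}
  This contradicts \eqref{eq:small}, because $39ne^{-\sqrt n/10}<1$
  for $\sqrt n\geq4096$.
\end{proof}

\section{Examples}
\label{sec:examples}

\begin{example}[Words in four letters]
  Take $N=n=4^{12}$ in the proof of Corollary~\ref{cor:main}. The rows
  and columns of $A$ are indexed by words of length $12$, and
  $A_{ij}=1$ exactly when the words $i$ and $j$ differ in an even
  number of places. Since $\mu=2^{-13}$, the squared edge lengths of
  $\conv\{v_1,\dots,v_n\}$ are $2$ and $2+2^{-11}$. After multiplying
  them by $2^{11}$ we obtain the simplex \eqref{eq:words}.
\end{example}

\begin{example}[Shadows of higher codimension]
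  Let $N=d+1$, let $n$ and $A$ be as in the proof of
  Corollary~\ref{cor:main}, and take $\mu=1/(2\sqrt n)$. Since
  $n>d/4$, conditions \eqref{eq:assumptions} hold for
  $2\leq r\leq d^{1/4}/46$. The resulting $d$-simplex is not
  $k$-Rupert for any $k\leq d^{1/4}/46-1$. Thus, its shadows cannot be
  strictly nested even if their codimension grows like a power of $d$.
\end{example}

\begin{example}[Simplices defined by graphs]
  Given a graph on $n$ vertices, let $A_{ij}=1$ if $i$ and $j$ are
  equal or adjacent, and $A_{ij}=-1$ otherwise. Let the graph be
  chosen uniformly at random. For $i\neq j$, the entry $(A^2)_{ij}$
  differs by $2$ from a sum of $n-2$ independent symmetric signs. By
  Hoeffding's inequality and the union bound, with probability tending
  to one all these entries are at most $n^{2/3}$ in absolute value. In
  this case $\|A\|^4\leq\Tr A^4\leq n^3+n^{10/3}$, so that
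  \eqref{eq:assumptions} holds for large $n$ with $r=2$ and
  $\mu=2^{11}/n$.

  Consequently, for almost all graphs, the simplex whose squared edge
  lengths are $1$ for adjacent pairs and $1+2^{12}/n$ for the other
  pairs is not Rupert. If $2^{12}$ is replaced by $1/4$, then the
  simplex is Rupert for every graph by
  Proposition~\ref{prop:acute}(ii).
\end{example}

\section{Appendix}
\label{sec:appendix}

The first two lemmas are the facts from linear algebra which were used
in Section~\ref{sec:main}.

\begin{lemma}
  \label{lemma:inertia}
  Let $E$ be a real symmetric matrix whose quadratic form vanishes on
  a subspace $Z$ of codimension at most $r$ and whose eigenvalues are
  at least $-3/2$. Then
  \begin{enumerate}[(i)]
  \item $E$ has at most $r$ negative eigenvalues, counted with
    multiplicities;
  \item $-\Tr E\leq3r/2$;
  \item $2\sum_{l=1}^t|E_{i_lj_l}|\leq3r+\Tr E$ whenever the indices
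    $i_1,j_1,\dots,i_t,j_t$ are distinct.
  \end{enumerate}
\end{lemma}
\begin{proof}
  A subspace on which the form is negative definite meets $Z$ only at
  the origin. This proves (i). Hence the negative eigenvalues sum up
  to at least $-3r/2$, which gives (ii) and shows that the sum of the
  absolute values of all eigenvalues is at most $3r+\Tr E$. The
  left-hand side of (iii) equals $\Tr(E\Sigma)$, where $\Sigma$ is the
  symmetric matrix with the signs of $E_{i_lj_l}$ in the positions
  $(i_l,j_l)$ and $(j_l,i_l)$ and with zeros elsewhere. Since
  $\|\Sigma\|\leq1$, computing the trace in an orthonormal eigenbasis
  of $E$ gives (iii).
\end{proof}

\begin{lemma}
  \label{lemma:trace}
  Let $B$ be an $8r\times8r$ matrix with zero diagonal whose rows have
  $\ell_1$-norms at most one. Every subspace $L\subset\R^{8r}$ of
  codimension at most $2r$ contains a unit vector $\xi$ such that
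  $\|B^\top\xi-\xi\|\geq1/3$.
\end{lemma}
\begin{proof}
  We may assume that $\dim L=6r$. Let $\Pi$ be the orthogonal
  projection onto $L$. The squared Hilbert--Schmidt norms of $I-\Pi$
  and $B$ are at most $2r$ and $8r$, respectively. Since $\Tr B=0$,
  \begin{displaymath}
    \Tr(\Pi B)=-\Tr\big((I-\Pi)B\big)\leq\sqrt{2r}\sqrt{8r}=4r.
  \end{displaymath}
  Hence some vector $\xi$ from an orthonormal basis of $L$ satisfies
  $\langle B\xi,\xi\rangle\leq2/3$, and then
  $\langle\xi-B^\top\xi,\xi\rangle\geq1/3$.
\end{proof}

The last lemma was needed for Proposition~\ref{prop:acute}.

\begin{lemma}
  \label{lemma:foot}
  Assume that the longest edge of a $d$-simplex is at most $1+1/(7d)$
  times the shortest one. Then the foot of each altitude lies in the
  interior of the corresponding facet.
\end{lemma}
\begin{proof}
  Since $(1+1/(7d))^2<1+1/(3d)$, we can rescale the simplex so that
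  $\|v_i-v_j\|^2=2+\delta_{ij}$ for $i\neq j$, where
  $|\delta_{ij}|\leq\delta<1/(3d)$. Let $b=\sum_{l=1}^d\beta_lv_l$,
  $\sum_l\beta_l=1$, be the foot of the altitude from $v_0$. For
  $j\geq1$, both $\|v_0-v_j\|^2$ and $\sum_l\beta_l\|v_l-v_j\|^2$
  differ from $\|b-v_j\|^2$ by quantities which do not depend on $j$.
  Therefore, their difference
  \begin{displaymath}
    2\beta_j+\delta_{0j}-\sum_{l\neq j}\beta_l\delta_{lj}
  \end{displaymath}
  does not depend on $j$. With $s:=1+\|\beta\|_1$, it follows that
  $|\beta_i-\beta_j|\leq\delta s$, and so $|\beta_j-1/d|\leq\delta s$.
  Summation gives $s\leq2+d\delta s$, whence $s<3$. Thus,
  $|\beta_j-1/d|<1/d$, and all $\beta_j$ are positive.
\end{proof}

\end{document}
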